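\documentclass{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Charged massive scalar waves in rotating linear dilaton black holes:
exact greybody factor, bound on superradiance, and mode stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar fields of arbitrary mass and charge are studied on non-extremal
rotating linear dilaton black holes. From the Laplace transform of the
confluent Heun solution, we obtain an exact integral formula for the greybody
factor of a charged field at every real frequency. The integral is positive
throughout the superradiant range. As a result, the gain is always below
$100\%$, and the Hawking spectrum in this range lies below the Fermi--Dirac
distribution. The value $100\%$ is optimal, and deep in the superradiant range
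the gain tends to the Schwinger factor. We then prove that there is no
normalizable growing scalar mode, for any mass, charge, or rotation, although
these black holes have been regarded as superradiantly unstable. The same
method bounds the gain of charged massless waves on non-extremal Kerr--Newman
black holes and excludes modes of real nonzero frequency there, a question
that had been left open even for the Reissner--Nordstr\"om family.
\end{abstract}

\maketitle

\section{Introduction}

Much of the physics of a wave on a black hole background is contained in the
amplitudes that connect its behavior at the horizon to its behavior at
infinity. Their moduli give the greybody factor, and hence the Hawking spectrum
\cite{Hawking} and the superradiant gain \cite{BCP}. The zeros of the incident
amplitude are the resonant (quasinormal) frequencies, and a zero in the upper
half-plane signals an instability. When the radial equation is of confluent
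Heun type, series for these amplitudes are available \cite{Bonelli,Lisovyy},
but it is hard to read from them an inequality valid for all parameters. The
rigorous estimates in common use \cite{Visser} bound the transmission from
below and do not limit the gain.

The rotating linear dilaton black hole (RLDBH) of Cl\'ement, Gal'tsov, and
Leygnac \cite{CGL} is a non-asymptotically flat solution of
Einstein--Maxwell--dilaton--axion (EMDA) gravity. These authors found that its
neutral superradiant waves are confined, and inferred a classical instability.
Li \cite{Li} computed the greybody factor of neutral massless waves and
reported a further family of growing modes. Sakalli \cite{Sakalli} solved the
Klein--Gordon equation (KGE) for a charged massive field in terms of confluent
Heun functions. He proposed resonant frequencies from the polynomial condition
of \cite{VB}, but could evaluate the greybody factor only for vanishing mass
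and charge. That approach has recently been carried over to the Kerr--EMDA
black hole \cite{Sertkan}. To our knowledge, neither the scattering problem nor
the stability problem has been solved for charged fields on the RLDBH.

For the Kerr black hole, mode stability follows from the integral
transformation of Whiting \cite{Whiting}, which was extended to real
frequencies by Shlapentokh-Rothman \cite{SR} and related to a spectral symmetry
in \cite{CTdC}. Petersen and Vasy \cite{PV} replaced it by a Fourier transform
in the radial variable, and Hintz \cite{Hintz} used this idea for the
gravito-electromagnetic perturbations of Kerr--Newman. For charged fields,
however, the known arguments cover only part of the superradiant range. Gajic
\cite{Gajic} proved real-axis mode stability on Reissner--Nordstr\"om near
extremality or for small field charge, and listed the general case as open.

In this study, we transform the radial solution in the spirit of
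\cite{Whiting,PV}, but we follow the transform along the real Laplace axis as
well as along the Fourier axis. On the Laplace axis we find two Green
identities (in the sense of Hille \cite{Hille}) whose regions of positivity
together cover all superradiant frequencies. These identities are the new
ingredient. They lead to the exact greybody factor (\ref{GB}), the bounds
(\ref{Nbound}) and (\ref{Zbound}) on emission and gain, and the limits
(\ref{lim1}) and (\ref{lim2}). They also lead to the absence of growing modes,
Eq. (\ref{stable}), and to the Kerr--Newman bound (\ref{KNbound}). No smallness
of the mass, charge, or rotation is assumed.

The paper is arranged as follows. Section II recalls the geometry, and Sec. III
separates the KGE. In Sec. IV we analyze the radial solution and its Laplace
transform. Section V contains the applications, and Sec. VI our conclusions.
(We set $G=c=\hbar=1$. A bar denotes complex conjugation. The main symbols are
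collected in the Appendix.)

\section{Rotating Linear Dilaton Black Hole Spacetime}

The metric and the vector potential of the RLDBH are \cite{CGL}
\begin{equation}
ds^{2}=-\frac{\Delta}{r_{0}r}dt^{2}+r_{0}r\left[\frac{dr^{2}}{\Delta}
+d\theta^{2}+\sin^{2}\theta\left(d\varphi-\frac{a}{r_{0}r}dt\right)^{2}\right],
\end{equation}
\begin{equation}
\mathcal{A}=\frac{1}{\sqrt{2}}\left(\frac{r^{2}+a^{2}\cos^{2}\theta}{r_{0}r}dt
+a\sin^{2}\theta\,d\varphi\right),
\end{equation}
where $r_{0}>0$ fixes the background charge and
\begin{equation}
\Delta=(r-r_{+})(r-r_{-}),\qquad r_{\pm}=M\pm\sqrt{M^{2}-a^{2}}.
\end{equation}
We consider the non-extremal case $0\leq a<M$ and write
\begin{equation}
x=r-r_{+},\qquad D=r_{+}-r_{-}>0,\qquad \Delta=x(x+D).
\end{equation}
The Hawking temperature and the angular velocity of the horizon are
\begin{equation}
T_{H}=\frac{D}{4\pi r_{0}r_{+}},\qquad \Omega_{H}=\frac{a}{r_{0}r_{+}}.
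\end{equation}

\section{Separation of KGE in RLDBH geometry}

A test field of mass $\mu_{s}\geq0$ and charge $q_{s}$ obeys
\begin{equation}
(\nabla^{\alpha}-iq_{s}\mathcal{A}^{\alpha})
(\nabla_{\alpha}-iq_{s}\mathcal{A}_{\alpha})\Psi=\mu_{s}^{2}\Psi .
\end{equation}
We put $\Psi=R(r)S(\theta)e^{im\varphi-i\omega t}$ and introduce
\begin{equation}
q=\frac{q_{s}}{\sqrt{2}},\qquad \nu=r_{0}\mu_{s}^{2},\qquad j=am,\qquad
w=r_{0}\omega+2Mq=w_{R}+iw_{I}.
\end{equation}
The KGE separates \cite{Sakalli} into an angular equation
\begin{equation}
-\frac{1}{\sin\theta}\left(\sin\theta\,S'\right)'
+\frac{(m-qa\sin^{2}\theta)^{2}}{\sin^{2}\theta}S=\Lambda S \label{ang}
\end{equation}
and a radial equation
\begin{equation}
(\Delta R')'+\left(\frac{K^{2}}{\Delta}-\nu r-\Lambda\right)R=0,\qquad
K=q\Delta+wr-j. \label{rad}
\end{equation}
The eigenvalue $\Lambda$ is real and independent of $\omega$. The potential in
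Eq. (\ref{ang}) is nonnegative, and it is also at least $m^{2}-2qj$. Since
$m^{2}\geq j^{2}/M^{2}$, we have
\begin{equation}
\Lambda\geq0,\qquad \Lambda+2qj\geq\frac{j^{2}}{M^{2}}. \label{hyp}
\end{equation}
This is all the angular information that the bounds below require.

Complex conjugation maps $(\omega,m,q)$ to $(-\bar{\omega},-m,-q)$. We may
therefore take $q>0$, leaving $q=0$ to the end of Sec. V C. Two dimensionless
parameters will recur:
\begin{equation}
h=\frac{wr_{+}-j}{D}=\frac{\omega-\omega_{c}}{4\pi T_{H}},\qquad
g=\frac{\nu}{4q}\geq0,\qquad\text{where}\quad
\omega_{c}=m\Omega_{H}-\frac{2Mq}{r_{0}}.
\end{equation}

\section{Analytical solution of the radial equation and its Laplace transform}

Throughout this section $q>0$ and $w_{I}\geq0$, while $j$ and $\Lambda$ are
arbitrary real numbers. The only geometric relations used are $\Delta=x(x+D)$
and $r_{+}=M+D/2$.

\subsection{Radial equation}

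We substitute
\begin{equation}
R=e^{iqx}x^{ih}(1+x/D)^{i(w-h)}f(x). \label{Rf}
\end{equation}
The prefactor has logarithmic derivative $iK/\Delta$, so Eq. (\ref{rad})
becomes
\begin{equation}
(\Delta f'+2iKf)'-(iK'+\nu r+\Lambda)f=0. \label{feq}
\end{equation}
The solution that is ingoing at the horizon, $R\sim x^{-ih}$, is
\begin{equation}
f=x^{-2ih}\,\mathrm{HeunC}\left(-2iqD,-2ih,2i(w-h),\widetilde{\delta},
\widetilde{\eta};-x/D\right)=x^{-2ih}[1+O(x)], \label{heun}
\end{equation}
where, in the convention of \cite{Sakalli,Fiziev},
$\widetilde{\delta}=D(\nu-2qw)$ and
$\widetilde{\eta}=2h(qD+w-h)-\Lambda-\nu r_{+}$. At the irregular singular
point $x=\infty$,
\begin{equation}
f=C_{out}\,x^{-1-2ig}\left[1+O(x^{-1})\right]
+C_{in}\,e^{-2iqx}x^{-1-2i(w-g)}\left[1+O(x^{-1})\right]. \label{asy}
\end{equation}
Because $K>0$ at large $r$, the first term ($R\propto e^{iqx}$) has outward
group velocity for every real $\omega$. A resonant frequency is a zero of
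$C_{in}$. Up to a nonvanishing factor, $C_{in}$ is the Wronskian of the horizon
solution and the outgoing solution. It is therefore analytic in $w$ near the
closed upper half-plane and jointly continuous in $(w,j,\Lambda)$ \cite{Olver}.

For $w_{I}>0$ these boundary conditions are equivalent to normalizability with
the weight of the Klein--Gordon product,
\begin{equation}
\int_{r_{+}}^{\infty}\frac{r|K|}{\Delta}|R|^{2}dr<\infty . \label{norm}
\end{equation}
Indeed, the two behaviors at the horizon are $|R|\sim x^{\pm\Im h}$, and the
two terms of Eq. (\ref{asy}) give $|R|\sim x^{-1\mp w_{I}}$.

For real $w$, the constancy of $\Delta\Im(\bar{R}R')$ gives
\begin{equation}
q|C_{in}|^{2}-q|C_{out}|^{2}=hD. \label{flux}
\end{equation}
Superradiance thus occurs for $h<0$, that is, on the whole half-line
$\omega<\omega_{c}$. There Eq. (\ref{flux}) does not prevent $C_{in}$ from
vanishing.

\subsection{Transformed equation}

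The function $f$ is bounded near $x=0$ and grows at most like a power. Hence
\begin{equation}
F(s)=\int_{0}^{\infty}e^{-sx}f(x)\,dx \label{lap}
\end{equation}
is analytic for $\Re s>0$ and does not vanish identically. Since
$K=q\Delta+wx+hD$, Eq. (\ref{heun}) gives $\Delta f'+2iKf=O(x)$. No boundary
term therefore arises in transforming Eq. (\ref{feq}), and the rules
$\partial_{x}\to s$, $x\to-\partial_{s}$ yield
\begin{equation}
(PF')'+BF'+\left(\tfrac{1}{2}B'+2ihDs-\Lambda-\nu r_{+}\right)F=0, \label{Feq}
\end{equation}
where
\begin{equation}
P=s(s+2iq),\qquad B=-DP+\nu-2iws.
\end{equation}
Equation (\ref{Feq}) continues $F$ to the imaginary axis, except for two
regular singular points. These are $s=0$, with exponents $0$ and $2ig$, and
$s=-2iq$, with exponents $0$ and $2i(w-g)$.

At infinity the formal solutions are $s^{-1+2ih}$ and
$e^{Ds}s^{-1+2i(w-h)}$. By Watson's lemma, $F$ is the recessive one on the
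positive axis. The expansion of the recessive solution holds, and can be
differentiated, in every closed subsector of $|\arg s|<3\pi/2$ (Ch. 7 of
\cite{Olver}). In particular,
\begin{equation}
F=\Gamma(1-2ih)\,s^{-1+2ih}\left[1+O(s^{-1})\right],\qquad
s\to\infty,\quad|\arg s|\leq\pi/2. \label{Finf}
\end{equation}
Near $s=0$, the Frobenius expansions give $F=F_{0}+O(s\ln s)$ and
$sF'=F_{1}+O(s\ln s)$, with
\begin{equation}
F_{0}=X+Y\,\frac{s^{2ig}-1}{2ig},\qquad F_{1}=Ys^{2ig}.
\end{equation}
Here $X$ and $Y$ are constants. Throughout the paper, expressions that are
indeterminate at $g=0$ or $h=0$ stand for their limits.

For real $w$ we can identify $Y$. Let $s\to0^{+}$ in
$sF'=-s\int_{0}^{\infty}e^{-sx}xf\,dx$ and use Eq. (\ref{asy}). The leading
outgoing term gives $-C_{out}\Gamma(1-2ig)s^{2ig}$. The leading ingoing term
gives a multiple of $s(s+2iq)^{-1+2i(w-g)}=O(s)$. The rest of $xf$ is
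$O(1/(1+x))$ and gives $O(s\ln s)$. Thus
\begin{equation}
Y=-\Gamma(1-2ig)\,C_{out},\qquad
|Y|^{2}=\frac{2\pi g}{\sinh2\pi g}|C_{out}|^{2}\qquad(w\text{ real}).
\label{Y}
\end{equation}

\subsection{Flux relation}

Consider the current
\begin{equation}
J(s)=\Re\left[\bar{F}\left(PF'+\tfrac{1}{2}BF\right)\right].
\end{equation}
Near the origin $J=J_{0}+O(s\ln^{2}s)$, where
$J_{0}=2q\,[\,g|F_{0}|^{2}-\Im(\bar{F}_{0}F_{1})\,]$. Put
$s=e^{\rho+i\alpha}$. Then $\partial_{\rho}F_{0}=F_{1}$ and
$\partial_{\rho}F_{1}=2igF_{1}$, while $\partial_{\alpha}=i\partial_{\rho}$ on
both functions. It follows that
\begin{equation}
\partial_{\rho}J_{0}=0,\qquad
\partial_{\alpha}J_{0}=2q|F_{1}|^{2}=2q|Y|^{2}e^{-4g\alpha}\geq0. \label{mono}
\end{equation}
So $J$ has a limit $J_{0}(\alpha)$ along each ray, and this limit is
nondecreasing in $\alpha$. The central quantity of this paper is
\begin{equation}
\mathcal{I}=-J_{0}(0).
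\end{equation}

Now let $w$ be real. On the ray $s=i\xi$, $\xi>0$, the functions $P$, $B$, and
$2ihDs$ are real. Equation (\ref{Feq}) then gives
\begin{equation}
\frac{dJ}{d\xi}=\Im\left[P|F'|^{2}+B\Re(\bar{F}F')
+(2ihDs-\Lambda-\nu r_{+})|F|^{2}\right]=0.
\end{equation}
As $\xi\to\infty$, only the term $\frac{1}{2}D\xi^{2}|F|^{2}$ of $J$ survives.
From Eq. (\ref{Finf}),
\begin{equation}
J_{0}(\pi/2)=\frac{D}{2}|\Gamma(1-2ih)|^{2}e^{-2\pi h}=2\pi n_{h},\qquad
n_{h}\equiv\frac{hD}{e^{4\pi h}-1}>0.
\end{equation}
On the other hand, Eqs. (\ref{Y}) and (\ref{mono}) give
$J_{0}(\pi/2)-J_{0}(0)=2\pi q|C_{out}|^{2}/(e^{2\pi g}+1)$. Combining these
results with Eq. (\ref{flux}), we find for every real frequency
\begin{eqnarray}
q|C_{out}|^{2}&=&\left(e^{2\pi g}+1\right)
\left(n_{h}+\frac{\mathcal{I}}{2\pi}\right), \label{Cout}\\
q|C_{in}|^{2}&=&\left(e^{4\pi h}+e^{2\pi g}\right)n_{h}
+\left(e^{2\pi g}+1\right)\frac{\mathcal{I}}{2\pi}. \label{Cin}
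\end{eqnarray}

\subsection{Two integral representations}

We again allow $w_{I}\geq0$ and define, with principal branches,
\begin{equation}
G=e^{-Ds/2}s^{-ig}\left(1+\frac{s}{2iq}\right)^{-i(w-g)}F. \label{G}
\end{equation}
The prefactor has logarithmic derivative $B/(2P)$. Consequently
\begin{equation}
\Re(P\bar{G}G')=|G/F|^{2}J, \label{JG}
\end{equation}
and Eq. (\ref{Feq}) takes the form
\begin{equation}
(PG')'=\mathcal{W}G,\qquad
\mathcal{W}=\frac{D^{2}P}{4}+\frac{(\nu-2iws)^{2}}{4P}-2i(Mw-j)s+L,\qquad
L\equiv\Lambda+\nu M. \label{Geq}
\end{equation}
On the positive axis $G$ decays exponentially, and $|G/F|\to1$ as $s\to0$. We
integrate $(P\bar{G}G')'=P|G'|^{2}+\mathcal{W}|G|^{2}$ along this axis and take
the real part. For real $w$ this gives the first representation,
\begin{equation}
\mathcal{I}=\int_{0}^{\infty}\left\{s^{2}|G'|^{2}
+\left[\frac{D^{2}s^{2}}{4}+\frac{(\nu-4qw)^{2}}{4(s^{2}+4q^{2})}
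+L-w^{2}\right]|G|^{2}\right\}ds. \label{I1}
\end{equation}

The term $-w^{2}$ spoils the positivity of the integrand at large $|w|$. To
remove it, we set
\begin{equation}
G=p\,\psi,\qquad p=\left(\frac{s+2iq}{s}\right)^{1/2}.
\end{equation}
Since $Pp'=-iqp$ and $(Pp')'=-q^{2}p/P$, we obtain
\begin{equation}
\left[(s+2iq)^{2}\psi'\right]'=\mathcal{V}\psi, \label{psieq}
\end{equation}
where $\mathcal{V}=p^{2}(\mathcal{W}+q^{2}/P)$, that is,
\begin{equation}
\mathcal{V}=\frac{D^{2}}{4}(s+2iq)^{2}-2i(Mw-j)(s+2iq)+L-w^{2}
+\frac{i(2qL-\nu w)}{s}+\frac{\nu^{2}+4q^{2}}{4s^{2}}. \label{V}
\end{equation}
For real $w$, both $w^{2}$ and the inverse-square term drop out of
$\Im\mathcal{V}$, whereas $\Im(s+2iq)^{2}=4qs$ is positive. Moreover, for
$s>0$,
\begin{equation}
(s+2iq)^{2}\bar{\psi}\psi'=\frac{s+2iq}{|s+2iq|}
\left(P\bar{G}G'+iq|G|^{2}\right).
\end{equation}
As $s\to0$, the first factor is $i+O(s)$ and the second is $O(\ln^{2}s)$. The
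imaginary part therefore tends to $J_{0}(0)=-\mathcal{I}$. Multiplying Eq.
(\ref{psieq}) by $\bar{\psi}$, integrating, and taking the imaginary part, we
reach the second representation,
\begin{equation}
\mathcal{I}=\int_{0}^{\infty}\left\{4qs|\psi'|^{2}
+\left[\left(qD^{2}+2j-2Mw_{R}\right)s+2w_{I}(2Mq-w_{R})
+\frac{2qL-\nu w_{R}}{s}\right]|\psi|^{2}\right\}ds. \label{I2}
\end{equation}
It holds for all $w_{I}\geq0$. The integrands of Eqs. (\ref{I1}) and (\ref{I2})
are $O(\ln^{2}s)$ at the origin, so both integrals converge absolutely.

\section{Applications of the wave solution}

In this section we first treat real frequencies and examine how sharp the
resulting bounds are. We then turn to complex frequencies, and finally to the
Kerr--Newman geometry.

\subsection{Greybody factor and Hawking radiation}

For real $w$, Eqs. (\ref{I1}) and (\ref{I2}) show that $\mathcal{I}>0$ under
either of the conditions
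\begin{equation}
\text{(A)}\quad L\geq w^{2};\qquad\qquad
\text{(B)}\quad Mw\leq j\ \text{ and }\ \nu w\leq2qL. \label{AB}
\end{equation}
We now use Eq. (\ref{hyp}) to check that one of them holds whenever
$w\leq\max(0,j/M)$. There are three cases.

(i) If $w\leq\min(0,j/M)$, then (B) holds because $L\geq0$.

(ii) If $j/M<w\leq0$, then $j<0$ and $L\geq\Lambda\geq j^{2}/M^{2}>w^{2}$. So
(A) holds.

(iii) If $0<w\leq j/M$, then
\begin{equation}
w(w-2Mq)\leq\Lambda, \label{convex}
\end{equation}
because the left side is convex in $w$ and Eq. (\ref{hyp}) gives the inequality
at $w=0$ and at $w=j/M$. When $\nu\geq2qw$, we get
$L\geq\Lambda+2Mqw\geq w^{2}$, which is (A). When $\nu<2qw$, we write
$2qL-\nu w=2q\Lambda-\nu(w-2Mq)$. This is clearly nonnegative for $w\leq2Mq$,
and it is nonnegative by Eq. (\ref{convex}) for $w>2Mq$. So (B) holds.

Since $j/r_{+}\leq\max(0,j/M)$, these cases include every
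$\omega\leq\omega_{c}$. Thus $\mathcal{I}>0$ there, and Eq. (\ref{Cin}) gives
$C_{in}\neq0$. For $\omega>\omega_{c}$ the same follows from Eq. (\ref{flux}).
Hence
\begin{equation}
C_{in}(\omega)\neq0\qquad\text{for all real }\omega. \label{real}
\end{equation}
The greybody factor $\gamma_{GB}=1-|C_{out}/C_{in}|^{2}$ of a charged massive
field is therefore finite at every real frequency. By Eqs. (\ref{flux}) and
(\ref{Cin}), it equals
\begin{equation}
\gamma_{GB}=\frac{e^{4\pi h}-1}
{e^{4\pi h}+e^{2\pi g}+\left(e^{2\pi g}+1\right)\mathcal{I}/(2\pi n_{h})}.
\label{GB}
\end{equation}
Here $\mathcal{I}$ is obtained from the horizon solution (\ref{heun}) by the
convergent integrals (\ref{lap}) and (\ref{I1}). The inversion formula for the
confluent Heun function that was sought in \cite{Sakalli} is not needed.

The mean number of quanta emitted in a mode is
$N=\gamma_{GB}/(e^{(\omega-\omega_{c})/T_{H}}-1)$ \cite{Hawking}. The
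positivity of $\mathcal{I}$ now gives
\begin{equation}
0<N<\frac{1}{e^{(\omega-\omega_{c})/T_{H}}+e^{\pi r_{0}\mu_{s}^{2}/(2q)}}
\qquad\text{for}\quad r_{0}\omega\leq\max\left(0,\frac{am}{M}\right)-2Mq,
\label{Nbound}
\end{equation}
and in particular for all $\omega\leq\omega_{c}$. Although the field is
bosonic, its spectrum in this range lies below the Fermi--Dirac distribution.
For the superradiant gain $Z=-\gamma_{GB}$ at $\omega<\omega_{c}$, we obtain
\begin{equation}
Z<\frac{1-e^{(\omega-\omega_{c})/T_{H}}}
{e^{(\omega-\omega_{c})/T_{H}}+e^{\pi r_{0}\mu_{s}^{2}/(2q)}}
\leq\tanh\frac{\omega_{c}-\omega}{2T_{H}}<1. \label{Zbound}
\end{equation}

\subsection{Schwinger limit and sharpness of the bound}

Let $b=-r_{0}\omega=2Mq-w$. We study two limits in which $b\to\infty$:

(a) $\omega\to-\infty$, with all other parameters fixed;

(b) $a=\mu_{s}=0$ and $q\to\infty$, with $\Lambda=l(l+1)$ and $h=w\leq0$ fixed.

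\noindent In both, $g$ is fixed and condition (B) eventually holds. With
$s=qz/b$, Eq. (\ref{psieq}) becomes
\begin{equation}
(\varpi\psi_{z})_{z}=v\psi,\qquad \varpi=\left(1-\frac{iz}{2b}\right)^{2},
\qquad v=\frac{1}{4}-\frac{ig}{z}-\frac{g^{2}+1/4}{z^{2}}-\epsilon,
\label{zeq}
\end{equation}
where, using $D^{2}=4(M^{2}-a^{2})$,
\begin{equation}
\epsilon=\frac{i\Lambda}{2bz}+\frac{4q^{2}a^{2}-4qj+L}{4b^{2}}
+\frac{iq(Mb+j-2qa^{2})z}{2b^{3}}+\frac{q^{2}D^{2}z^{2}}{16b^{4}}
=O\left(\frac{z+z^{-1}}{b}+\frac{z^{2}}{b^{2}}\right).
\end{equation}
In limit (b) this estimate follows from $b\geq2Mq$.

Near $z=0$ we have $G\simeq c_{1}z^{-ig}+c_{2}\sin(g\ln z)/g$, with
$|c_{2}|=|Y|$, and $\psi\simeq(z/2ib)^{1/2}G$. Equation (\ref{JG}) then gives
\begin{equation}
\mathcal{I}=2q\left[\Im(\bar{c}_{1}c_{2})-g|c_{1}|^{2}\right]
\leq q\left(|c_{1}|^{2}+|c_{2}|^{2}\right). \label{Ic}
\end{equation}
Define $\phi=(2ib)^{1/2}\psi/(|c_{1}|^{2}+|c_{2}|^{2})^{1/2}$. Keeping only the
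first term of Eq. (\ref{I2}), we find
\begin{equation}
\int_{0}^{\infty}z|\phi_{z}|^{2}dz\leq\frac{b}{2}. \label{apriori}
\end{equation}
Every sequence $b\to\infty$ has a subsequence along which the normalized pair
$(c_{1},c_{2})$ converges. The exponents of Eq. (\ref{zeq}) at $z=0$ do not
depend on $b$, so its Frobenius solutions converge as well. Thus $\phi$ and
$\phi_{z}$ converge, locally uniformly in $z>0$. The limit $\phi_{\infty}$ is a
nonzero solution of Eq. (\ref{zeq}) with $\varpi=1$ and $\epsilon=0$, which is
Whittaker's equation.

We claim that $\phi_{\infty}$ is the decaying solution. There is a fixed
$z_{0}\geq1$ such that, for large $b$ and $z_{0}\leq z\leq\sqrt{b}$, we have
$\frac{1}{2}\leq\Re\varpi\leq1$, $|\varpi|\leq2$, and
$\frac{1}{8}\leq\Re v\leq1$. On this interval
$H=\Re(\varpi\bar{\phi}\phi_{z})$ obeys
\begin{equation}
|\phi_{z}|^{2}+|\phi|^{2}\geq H_{z}
=\Re\varpi\,|\phi_{z}|^{2}+\Re v\,|\phi|^{2}
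\geq\tfrac{1}{2}|\phi\phi_{z}|\geq\tfrac{1}{4}H. \label{H}
\end{equation}
If $\phi_{\infty}$ grew, its logarithmic derivative would tend to $1/2$. Then
$H(z_{1})$ would have a positive limit at some fixed $z_{1}\geq z_{0}$, and
$H(\sqrt{b})$ would be at least a positive constant times $e^{\sqrt{b}/4}$. But
Eq. (\ref{apriori}) and the Cauchy--Schwarz inequality give
$|\phi(z)|^{2}\leq2|\phi(z_{1})|^{2}+b\ln(z/z_{1})$. The first inequality in
Eq. (\ref{H}) then yields $H(\sqrt{b})=O(b^{2})$, a contradiction.

Therefore $\phi_{\infty}$ is a multiple of $W_{ig,ig}(z)$. For $g>0$ and
$z\to0$ (Sec. 13.14 of \cite{NIST}),
\begin{equation}
W_{ig,ig}(z)\simeq z^{1/2}\left(A_{-}z^{-ig}+A_{+}z^{ig}\right),\qquad
A_{-}=\frac{\Gamma(2ig)}{\Gamma(\frac{1}{2})},\quad
A_{+}=\frac{\Gamma(-2ig)}{\Gamma(\frac{1}{2}-2ig)}.
\end{equation}
Since $|A_{-}/A_{+}|^{2}=1/\cosh2\pi g$, Eq. (\ref{Ic}) gives
\begin{equation}
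\frac{\mathcal{I}}{2q|Y|^{2}}\to
\frac{g\left(|A_{+}|^{2}-|A_{-}|^{2}\right)}{4g^{2}|A_{+}|^{2}}
=\frac{1}{4g}\left(1-\frac{1}{\cosh2\pi g}\right).
\end{equation}
For $g=0$ the limit is zero, because $W_{0,0}$ is real and contains the
logarithm. The limit does not depend on the subsequence. From Eqs. (\ref{Y})
and (\ref{Cout}),
\begin{equation}
\frac{n_{h}}{q|C_{out}|^{2}}\to\frac{1}{e^{2\pi g}+1}
-\frac{\tanh\pi g}{2\cosh2\pi g}=\frac{1}{e^{4\pi g}+1}.
\end{equation}
As $N^{-1}=q|C_{out}|^{2}/n_{h}+e^{4\pi h}-1$, this means that
$N^{-1}-e^{4\pi h}\to e^{4\pi g}$.

In limit (a), $h\to-\infty$, and so
\begin{equation}
\lim_{\omega\to-\infty}Z=\lim_{\omega\to-\infty}N
=\exp\left(-\frac{\pi r_{0}\mu_{s}^{2}}{q}\right). \label{lim1}
\end{equation}
This is the Schwinger factor $\exp[-\pi\mu_{s}^{2}/(q_{s}E)]$ \cite{Schwinger}
for the asymptotic electric field $E=1/(\sqrt{2}r_{0})$. For a massless charged
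field, the supremum of the gain is thus exactly $100\%$, for every non-extremal
RLDBH and every angular mode. In limit (b),
\begin{equation}
N\to\frac{1}{e^{(\omega-\omega_{c})/T_{H}}+1},\qquad
Z\to\tanh\frac{\omega_{c}-\omega}{2T_{H}}. \label{lim2}
\end{equation}
Hence the hyperbolic tangent in Eq. (\ref{Zbound}) cannot be replaced by a
smaller function of $(\omega_{c}-\omega)/T_{H}$.

\subsection{Resonant frequencies and mode stability}

Suppose that $C_{in}=0$ for some $w$ with $w_{I}>0$. We first confine $w$ to a
bounded region and then remove that region by a deformation.

\emph{Upper limit on $w_{R}$.} For such a mode $\Delta\bar{R}R'$ vanishes at
both ends. Multiplying Eq. (\ref{rad}) by $\bar{R}$, integrating, and taking
the imaginary part, we get
\begin{equation}
\int_{r_{+}}^{\infty}rK_{R}\,d\sigma=0,\qquad
K_{R}=q\Delta+w_{R}r-j,\qquad d\sigma=\frac{|R|^{2}}{\Delta}dr. \label{zero}
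\end{equation}
If $w_{R}\geq\max(0,j/M)$, then $K_{R}>0$ for all $r>r_{+}$, which contradicts
Eq. (\ref{zero}).

\emph{Lower limit on $w_{R}$.} Let $w_{R}\leq\min(0,j/M)$. Every term of Eq.
(\ref{I2}) is then nonnegative, and $\mathcal{I}>0$. We show that the mode
condition forces the opposite sign.

Since $C_{in}=0$, we have $f=O(1/(1+x))$. So $F(-2iq+\tau)=O(|\ln\tau|)$ as
$\tau\to0^{+}$. The solution with exponent $2i(w-g)$ grows like
$\tau^{-2w_{I}}$ and must be absent. Thus $F$ is analytic at $s=-2iq$. On the
segment $s=-2iqu$, $0<u<1$, the function $P=4q^{2}u(1-u)$ is real, and
\begin{equation}
\mathcal{W}=q^{2}D^{2}u(1-u)+\frac{(g-wu)^{2}}{u(1-u)}-4q(Mw-j)u+L.
\end{equation}
With the prime still denoting $d/ds$, Eq. (\ref{Geq}) gives
\begin{equation}
\frac{d}{du}\Re(P\bar{G}G')=2q\,\Im\mathcal{W}\,|G|^{2}
=-4qw_{I}\left(\frac{g-w_{R}u}{1-u}+2Mqu\right)|G|^{2}\leq0.
\end{equation}
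By Eq. (\ref{G}), both $G$ and $PG'$ are $O((1-u)^{w_{I}})$ as $u\to1$. Hence
$\Re(P\bar{G}G')\geq0$ on the whole segment. Letting $u\to0$ in Eq. (\ref{JG}),
we find $J_{0}(-\pi/2)\geq0$. The monotonicity (\ref{mono}) then gives
$\mathcal{I}=-J_{0}(0)\leq0$, a contradiction. A growing mode must therefore
satisfy
\begin{equation}
\min(0,j/M)<w_{R}<\max(0,j/M). \label{strip}
\end{equation}
In particular, there is none when $j=0$.

\emph{Upper limit on $w_{I}$.} Let $|j|\leq j_{0}$ and $|w_{R}|\leq j_{0}/M$.
Because $q>0$, we can choose $r_{1}>r_{+}$ and $k$, uniformly in these
parameters, so that $K_{R}\geq r_{1}$ for $r\geq r_{1}$ and $|K_{R}|\leq k$ for
$r_{+}\leq r\leq2r_{1}$. Let $\sigma_{1}>0$ and $\sigma_{2}$ be the integrals
of $d\sigma$ over $(r_{+},r_{1})$ and $(r_{1},2r_{1})$. Equation (\ref{zero})
implies $\sigma_{2}\leq k\sigma_{1}/r_{1}$.

Take a smooth cutoff $0\leq\chi\leq1$, equal to $1$ for $r\leq r_{1}$ and to
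$0$ for $r\geq2r_{1}$. Multiplying Eq. (\ref{rad}) by $\chi^{2}\bar{R}$,
integrating, and taking the real part, we obtain
\begin{equation}
\int\left[\Delta|(\chi R)'|^{2}+(\nu r+\Lambda)\chi^{2}|R|^{2}\right]dr
+w_{I}^{2}\int\chi^{2}r^{2}d\sigma
=\int\left(\chi^{2}K_{R}^{2}+\Delta^{2}\chi'^{2}\right)d\sigma .
\end{equation}
The first integral is nonnegative, so
\begin{equation}
w_{I}^{2}r_{+}^{2}\leq\left(k^{2}+\max\Delta^{2}\chi'^{2}\right)
\left(1+k/r_{1}\right). \label{height}
\end{equation}

\emph{Deformation.} We finish with a continuity argument of the type used for
Kerr by Hartle and Wilkins \cite{HW}. In the radial equation, replace
$(j,\Lambda)$ by
\begin{equation}
j_{\vartheta}=\vartheta j,\qquad
\Lambda_{\vartheta}=\vartheta\Lambda+(1-\vartheta)(\Lambda+2qj),\qquad
0\leq\vartheta\leq1.
\end{equation}
Then $\Lambda_{\vartheta}\geq0$ and
$\Lambda_{\vartheta}+2qj_{\vartheta}=\Lambda+2qj\geq j_{\vartheta}^{2}/M^{2}$.
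So Eq. (\ref{hyp}) is preserved, and Eqs. (\ref{real}), (\ref{strip}), and
(\ref{height}) hold for every $\vartheta$. There is thus a fixed rectangle,
with one side on the real axis, whose interior contains all the zeros of
$C_{in}$ with $w_{I}\geq0$ for every $\vartheta$. By the argument principle,
their number does not depend on $\vartheta$. It is zero at $\vartheta=0$. We
conclude that
\begin{equation}
C_{in}(\omega)\neq0\qquad\text{for all }\Im\omega\geq0, \label{stable}
\end{equation}
for every $0\leq a<M$, $\mu_{s}\geq0$, $q_{s}\neq0$, and every angular mode.
Any resonant frequency of a charged field is therefore strictly damped.

\emph{Neutral fields.} For $q=0$ we use the energy associated with the horizon
generator $\partial_{t}+\Omega_{H}\partial_{\varphi}$, as Hawking and Reall
\cite{HR} did for Kerr--AdS. Now $\Lambda=l(l+1)$. Let $w_{I}>0$, and let $R$
satisfy Eq. (\ref{norm}). For $\mu_{s}>0$ it decays like
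$r^{-3/4}e^{-2\sqrt{\nu r}}$. For $\mu_{s}=0$ it decays like
$r^{-1/2-\varsigma}$, where $\varsigma^{2}=(l+\frac{1}{2})^{2}-w^{2}$ and
$\Re\varsigma>0$. In both cases $\Delta\bar{R}R'$ vanishes at both ends.

Write $K=\widehat{w}r+jx/r_{+}$ with $\widehat{w}=w-j/r_{+}$. Multiplying Eq.
(\ref{rad}) by $\bar{R}/\widehat{w}$, integrating, and taking the imaginary
part, we get
\begin{equation}
\int_{r_{+}}^{\infty}\left[\Delta|R'|^{2}+\left(\nu r+\Lambda
-\frac{j^{2}x^{2}}{r_{+}^{2}\Delta}
+\frac{|\widehat{w}|^{2}r^{2}}{\Delta}\right)|R|^{2}\right]dr=0.
\end{equation}
Since $x^{2}\leq\Delta$ and $j^{2}/r_{+}^{2}\leq m^{2}\leq\Lambda$, this forces
$R=0$. Together with Eq. (\ref{stable}), it proves that \emph{a non-extremal
RLDBH has no normalizable growing scalar mode, whatever the mass and charge of
the field.}

This result bears on three statements in the literature. First, the confinement
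of neutral superradiant waves does not produce the growing modes expected in
\cite{CGL,Li,Sakalli}. Second, the growing solutions with overtone number $n<l$
found in \cite{Li} behave as $r^{n+w_{I}}$ at infinity and are not
normalizable. Third, the frequencies in Eq. (55) of \cite{Sakalli} have
$\Im\omega_{n}=2\pi T_{H}(n+1)>0$, so they are not zeros of $C_{in}$. They come
from only one of the two conditions required for a confluent Heun polynomial
\cite{Fiziev}.

\subsection{Extension to Kerr--Newman black holes}

Consider a massless field of charge $q_{s}$ on a Kerr--Newman black hole, with
$\Delta=r^{2}-2Mr+a^{2}+Q^{2}$ and $a^{2}+Q^{2}<M^{2}$. Let $\omega$ be real
and nonzero. By complex conjugation, which also reverses $m$ and $q_{s}$, we may
take $\omega>0$. The separated equations are Eq. (\ref{ang}) with $q=\omega$,
and Eq. (\ref{rad}) with $\nu=0$ and $K=\omega(r^{2}+a^{2})-am-q_{s}Qr$.
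Section IV therefore applies with
\begin{equation}
q=\omega,\qquad w=2M\omega-q_{s}Q,\qquad j=am+\omega Q^{2},\qquad g=0,\qquad
L=\Lambda\geq0.
\end{equation}
Again $4\pi h=(\omega-\omega_{c})/T_{H}$, where now
\begin{equation}
\omega_{c}=\frac{am+q_{s}Qr_{+}}{r_{+}^{2}+a^{2}},\qquad
T_{H}=\frac{D}{4\pi(r_{+}^{2}+a^{2})}.
\end{equation}

Let $h\leq0$, that is, $w\leq j/r_{+}$. If $Mw\leq j$, condition (B) of Eq.
(\ref{AB}) holds. Otherwise $j/M<w\leq j/r_{+}$, which requires $j<0$. Then
$am\leq j<0$, and Eq. (\ref{ang}) gives
$\Lambda\geq m^{2}-2\omega am\geq m^{2}\geq j^{2}/M^{2}>w^{2}$. So (A) holds.
In either case $\mathcal{I}>0$, and Eq. (\ref{Cin}) yields
\begin{equation}
\omega|C_{in}|^{2}>hD\coth2\pi h\geq\frac{D}{2\pi}\qquad
(0<\omega\leq\omega_{c}).
\end{equation}
Consequently,
\begin{equation}
Z<\tanh\frac{\omega_{c}-\omega}{2T_{H}}<1\qquad(0<\omega<\omega_{c}).
\label{KNbound}
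\end{equation}
This proves that the value $100\%$, approached at large field charge in the
numerical results reviewed in \cite{BCP}, is never reached.

For $h>0$, Eq. (\ref{flux}) gives $C_{in}\neq0$ directly. Hence there is no
mode of real nonzero frequency, for any $q_{s}$, on any non-extremal
Kerr--Newman black hole. At $a=0$, this answers the qualitative mode stability
question stated as open in Remark 1.4 of \cite{Gajic}.

\section{Conclusion}

We have expressed the greybody factor of a charged massive scalar field on the
RLDBH through one integral $\mathcal{I}$, built from the Laplace transform of
the confluent Heun solution. Two representations of $\mathcal{I}$ show that it
is positive at all superradiant frequencies. This bounds the gain by
$\tanh[(\omega_{c}-\omega)/2T_{H}]$, which is optimal as a function of that
ratio. The second representation extends to complex frequencies and, together
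with an energy identity for neutral fields, excludes all normalizable growing
scalar modes. On Kerr--Newman black holes, the same method gives the bound on
the gain and real-axis mode stability for charged massless fields.

Our results concern test fields on non-extremal backgrounds. They do not give
decay rates, locate the damped resonant frequencies, or cover the coupled
perturbations of the EMDA fields. The dependence of Eq. (\ref{Zbound}) on the
mass may also be improvable, since the exact limit (\ref{lim1}) is the square of
the limit of the bound. These questions, and the extension to fields with spin,
are natural next steps.

\section*{Appendix}

The table collects the main symbols, as defined for the RLDBH.

\begin{center}
\begin{tabular}{|l|l|}
\hline
$r_{\pm}$, $D$, $x$ & Horizon radii, $D=r_{+}-r_{-}$, and $x=r-r_{+}$. \\ \hline
$\mu_{s}$, $q_{s}$ & Mass and charge of the scalar field. \\ \hline
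$q$, $\nu$, $j$, $w$ & $q=q_{s}/\sqrt{2}$, $\nu=r_{0}\mu_{s}^{2}$, $j=am$, and
$w=r_{0}\omega+2Mq$. \\ \hline
$T_{H}$, $\omega_{c}$ & Hawking temperature and superradiant threshold. \\ \hline
$h$, $g$, $n_{h}$ & $h=(\omega-\omega_{c})/(4\pi T_{H})$, $g=\nu/(4q)$, and
$n_{h}=hD/(e^{4\pi h}-1)$. \\ \hline
$\Lambda$, $L$ & Angular eigenvalue and $L=\Lambda+\nu M$. \\ \hline
$C_{in}$, $C_{out}$ & Incident and reflected amplitudes. \\ \hline
$F$, $G$, $\psi$ & Laplace transform of $f$ and its two rescalings. \\ \hline
$J$, $J_{0}(\alpha)$, $\mathcal{I}$ & Current, its limit at $s=0$ along
$\arg s=\alpha$, and $\mathcal{I}=-J_{0}(0)$. \\ \hline
$\gamma_{GB}$, $Z$, $N$ & Greybody factor, gain, and mean number of emitted
quanta. \\ \hline
\end{tabular}
\end{center}

\end{document}
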